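\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mn}{\medskip\noindent}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\gw}{gw}

\title{On a subsampling theorem of Feige and Schechtman}
\author{Claude}
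\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of convergence in the subsampling theorem of Feige and Schechtman
and of Barak, Hardt, Holenstein and Steurer. If each vertex of a $\Delta$-regular graph is
kept with probability $p$, then the rescaled maximum cut of the induced subgraph differs
from that of the original by an expected
\[
O(1/\sqrt{p\Delta})
\]
fraction of the edges, and this is best possible. The result is a special case of a
transference theorem for weighted hypergraphs of bounded rank: under a second moment
codegree condition with parameter $\tau$, the vectors of counts realized by colorings of a
$p$-random set of vertices are within relative distance $O(\sqrt{\tau/p})$ of those
realized by colorings of all the vertices. There are no logarithmic factors and no
assumptions of density or balance.
\end{abstract}

\maketitle

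\section{Introduction}\label{Intro}

Let $V$ be a set of size $n$ and, for $p\in(0,1]$, let $V_p$ be obtained by keeping the
elements of $V$ independently, each with probability $p$. For a graph $G=(V,E)$, possibly
with weighted edges, write $\mc(G)$ for the weight of a maximum cut. Restricting a maximum
cut of $G$ to the induced subgraph $G[V_p]$ shows that
\[
\E\, p^{-2}\mc(G[V_p])\geq \mc(G).
\]
A \emph{subsampling theorem} says that this is nearly an equality: there is little to be
gained by choosing the cut after seeing the sample.

For dense graphs such theorems go back to Goldreich, Goldwasser and Ron~\cite{GGR}. Alon,
Fernandez de la Vega, Kannan and Karpinski~\cite{AVKK} showed that a sample of
$O(\eps^{-4}\log(1/\eps))$ vertices gives error $\eps n^2$, with a similar statement for
any constraint satisfaction problem of fixed arity, and the logarithm was later removed
(see~\cite{RV,MS}). The first result for sparse graphs is due to Feige and
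Schechtman~\cite{FS}, who used it in their work on the Goemans--Williamson relaxation.
Barak, Hardt, Holenstein and Steurer~\cite{BHHS} extended it to general constraints, in a
form implying that for $\Delta$-regular $G$ the error is at most $\eps|E|$ once $p\Delta$,
the typical degree in the sample, exceeds a suitable polynomial in $1/\eps$. Bhaskara,
Daruki and Venkatasubramanian~\cite{BDV} treated irregular graphs by nonuniform sampling,
at the price of a logarithmic dependence on $n$. These results leave the following
question.

\begin{problem}\label{Prob}
How large must $p\Delta$ be, in terms of $\eps$, to ensure that $p^{-2}\mc(G[V_p])$ is
typically within $\eps|E|$ of $\mc(G)$ for every $\Delta$-regular $G$?
\end{problem}

\noindent
The answer turns out to be $\Theta(\eps^{-2})$, which is just what is needed to estimate
the degree of a single vertex.

\begin{theorem}\label{Cut}
There is a fixed $K$ such that, for any graph $G$ on $V$ with maximum degree $\Delta\geq1$
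and any $p\in[1/\Delta,1]$,
\[
\E\left|p^{-2}\mc(G[V_p])-\mc(G)\right|\leq Kn\sqrt{\Delta/p}.
\]
On the other hand, whenever $1/\Delta\leq p\leq 1/576$ there are arbitrarily large
$\Delta$-regular graphs for which the left side is at least $n\sqrt{\Delta/p}/32$.
\end{theorem}

Our main result is a version of this for hypergraphs, where the question meets a second
line of work: the transference of extremal and Ramsey theorems to sparse random sets. This
was carried out in great generality by Conlon and Gowers~\cite{CG} and by
Schacht~\cite{Schacht} (see also~\cite{FRS}), and then by the container method
of~\cite{BMS,ST}. The relevant scale for $p$ is there given by a codegree parameter,
$\tau$, which plays the role of $1/\Delta$. In this setting one wants to follow several
quantities at once (the size of a set and the number of edges it spans, say), so we allow
vector-valued constraints.

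A \emph{system} on $V$, of rank $r$, with $q$ colors and $m$ coordinates, is a collection
of functions
\[
\phi_e:[q]^e\rightarrow\RR^m\qquad(e\sub V,\ 1\leq|e|\leq r).
\]
Call the $i$th coordinate \emph{linear} if it vanishes identically in each $\phi_e$ with
$|e|\geq 2$. Put
\[
w_e=\max_\sigma\|\phi_e(\sigma)\|_\infty,\qquad \deg(S)=\sum_{e\supseteq S}w_e,
\]
and say the system is \emph{$(d,\tau)$-bounded} (where $d,\tau>0$) if
\begin{equation}\label{bounded}
\sum_{|S|=k}\deg(S)^2\leq nd^2\tau^{k-1}\qquad\forall k\in[r].
\end{equation}
This is a second moment condition of the kind used in~\cite{Schacht}. It holds, with
$2^{r/2}d$ in place of $d$, under the more familiar assumption
\begin{equation}\label{maxcodeg}
\deg(S)\leq d\tau^{|S|-1}\qquad\forall S\neq\emptyset
\end{equation}
(since then $\sum_{|S|=k}\deg(S)\leq 2^r\sum_ew_e\leq 2^rnd$).

The rescaled \emph{range} of the system on $U\sub V$ is
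\[
\cR_p(U)=\Big\{\sum_{e\sub U}p^{-|e|}\phi_e(\sigma|_e):\sigma\in[q]^V\Big\}\sub\RR^m,
\]
and we use $\dist$ for Hausdorff distance with respect to $\|\cdot\|_\infty$.

\begin{theorem}\label{MT}
For all $r,q,\ell$ there is a $K$ for which the following is true. Consider a
$(d,\tau)$-bounded system of rank $r$, with $q$ colors and $m$ coordinates, at most $\ell$
of them nonlinear. If $\tau\leq p\leq1$ and $Z=\dist(\cR_p(V_p),\cR_1(V))$, then
\[
\E Z\leq Knd\sqrt{\frac{\tau+n^{-1}\log(2m)}{p}}
\qquad\mbox{and}\qquad
\Var Z\leq \frac{Knd^2}{p}.
\]
\end{theorem}

\noindent
(Since $\sum_e w_e\leq nd$, the square root should be thought of as a relative error.)
By the second part of Theorem~\ref{Cut}, the dependence on $\tau/p$ cannot be improved in
general. We do not claim that it is the truth for each particular hypergraph, and have not
tried to optimize the dependence of $K$ on $q$.

We mention two consequences. The first removes the logarithm from the core-sets
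of~\cite{BDV}. For $a:V\rightarrow[0,\infty)$, let $G_a$ be $G$ with weight $a_ua_v$ on the
edge $uv$.

\begin{cor}\label{Core}
Let $G=(V,E)$ have average degree $\Delta\geq1$ and let $\eps\in(0,1)$. There are
independent random weights $a_v$, the law of $a_v$ depending only on $\eps$, $\Delta$ and
the degree of $v$, such that the expected number of nonzero weights is
$O(n/(\eps^2\Delta))$ and $\E|\mc(G_a)-\mc(G)|\leq\eps|E|$.
\end{cor}

The second concerns the random graph $G_{N,p}$. Write $\inj(H,G)$ for the number of
labeled copies of $H$ in $G$, and $e_G(X,Y)$ for the number of adjacent pairs in
$X\times Y$. As usual, $m_2(H)$ is the maximum of $(e(J)-1)/(v(J)-2)$ over subgraphs $J$ of
$H$ with at least two edges.

\begin{cor}\label{KLR}
For each graph $H$ with maximum degree at least $2$ and no isolated vertices there is a $K$
such that, for $p\geq N^{-1/m_2(H)}$ and
\[
\eps=K\big(pN^{1/m_2(H)}\big)^{-1/2},
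\]
the following holds with probability at least $1-K/N$. For every $G\sub G_{N,p}$ there is a
graph $G^*$ on $[N]$ with
\[
\big|p^{-e(H)}\inj(H,G)-\inj(H,G^*)\big|\leq\eps N^{v(H)}
\]
and $|p^{-1}e_G(X,Y)-e_{G^*}(X,Y)|\leq\eps N^2$ for all $X,Y\sub[N]$.
\end{cor}

\noindent
This is a counting form of the K{\L}R conjecture. Qualitative statements of this type were
proved for strictly balanced $H$ in~\cite{CG,CGSS}, and the balance assumption is removed
in~\cite{ABLM}. What is new here, as far as we know, is the error term.

The proof of Theorem~\ref{MT} has two parts. A fixed point argument, which takes the place
of the Hahn--Banach theorem in~\cite{CG}, bounds the effect of halving a sample by the
Gaussian width of a set of gradients. (Measuring complexity by the size of the set of
gradients is an idea from nonlinear large deviations, due to Chatterjee and
Dembo~\cite{CD} and, in terms of Gaussian width, to Eldan~\cite{Eldan}.) The other part,
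and the one in which sparse hypergraphs are substantially harder than graphs, is a bound on
this width that loses no logarithms. That bound is Theorem~\ref{Width}, stated in
Section~\ref{Orient} after some preparation. Section~\ref{Transfer} derives
Theorem~\ref{MT} from it, and Section~\ref{Chain} proves it.

\section{Orientation}\label{Orient}

Logarithms are natural, $|y|$ is the Euclidean length of a vector $y$, and $\|M\|_F$ is the
Frobenius norm of a matrix $M$. Implied constants depend only on $r,q,\ell$ (or on $H$, in
the case of Corollary~\ref{KLR}). We first check that Theorem~\ref{MT} gives the other
results stated above.

\begin{proof}[Proof of Theorem~\ref{Cut}]
Take $r=q=2$ and $m=1$, and for $uv\in E$ let $\phi_{uv}$ be the indicator of
$\{\sigma_u\neq\sigma_v\}$. This system is $(\Delta,1/\Delta)$-bounded, $1/n\leq1/\Delta$,
and the maxima of two finite subsets of $\RR$ differ by at most their Hausdorff distance.
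So the upper bound is an instance of Theorem~\ref{MT}.

For the lower bound, let $G$ be $\Delta$-regular and triangle-free, with least eigenvalue
at least $-3\sqrt\Delta$. (For fixed $\Delta$, a large random $\Delta$-regular graph is
triangle-free with probability bounded away from zero, and by~\cite{Friedman} satisfies the
eigenvalue bound with probability tending to $1$.) Then
$\mc(G)\leq|E|/2+3n\sqrt\Delta/4$. Shearer~\cite{Shearer} showed that a triangle-free graph
with $M$ edges and degrees $d_v$ has a cut of size at least
$M/2+(8\sqrt2)^{-1}\sum_v\sqrt{d_v}$. A binomial $X$ with mean $\mu\geq1$ has
$\E\sqrt X\geq\mu^{3/2}(\E X^2)^{-1/2}\geq\sqrt{\mu/2}$ (by H\"older's inequality), whence
\[
\E\,p^{-2}\mc(G[V_p])\geq|E|/2+n\sqrt{\Delta/p}/16.
\]
The assertion follows since $3/4\leq1/(32\sqrt p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Core}]
Replace each $v$, of degree $d_v$, by $N_v=\max\{1,\lceil d_v/\Delta\rceil\}$ copies, and
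each edge $uv$ by a complete bipartite graph with edge weights $1/(N_uN_v)$. The new graph
has between $n$ and $2n$ vertices, weighted degrees at most $\Delta$ and edge weights at
most $1$, so its cut system is $(\Delta,1/\Delta)$-bounded. Sample its vertices at rate
$p=\min\{1,C/(\eps^2\Delta)\}$, with $C$ a large constant, and let $a_v$ be the number of
sampled copies of $v$ divided by $pN_v$. Both in the new graph and in the sample, some
maximum cut keeps together the copies of each vertex. So the two rescaled maxima are
$\mc(G)$ and $\mc(G_a)$, and Theorem~\ref{MT} applies. (If $p=1$ there is no error at all.)
\end{proof}

\begin{proof}[Proof of Corollary~\ref{KLR}]
Let $h=v(H)$ and $V=E(K_N)$, and regard a $2$-coloring of $V$ as a graph $G$. Use the
system whose coordinates are $\inj(H,G)$ and the $4^N$ linear quantities $N^{h-2}e_G(X,Y)$.
A set $S$ of edges that covers $v(S)$ vertices has $\deg(S)=O(N^{h-v(S)})$, and if
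$\deg(S)\neq0$ then $v(S)-2\geq(|S|-1)/m_2(H)$. Thus \eqref{maxcodeg} holds with $d$ a
constant multiple of $N^{h-2}$ and $\tau=N^{-1/m_2(H)}$. Since $m_2(H)\geq1$, we have
$\tau\geq1/N$ and $n^{-1}\log(2m)=O(\tau)$. So $\E Z=O(N^h\sqrt{\tau/p})$, while
Chebyshev's inequality gives
\[
\Pr\big(Z>\E Z+N^h\sqrt{\tau/p}\big)=O(1/(N^2\tau))=O(1/N).\qedhere
\]
\end{proof}

\mn\textit{Samples and polynomials.}
Fix from now on a $(d,\tau)$-bounded system. We couple the samples of different densities:
with $t=(t_v)_{v\in V}$ independent and uniform on $[0,1]$, set
\[
V_s=\{v:t_v\leq s\},\qquad \xi^s=s^{-1}\mathbf 1_{V_s}\qquad(0<s\leq1).
\]
A point $z\in(\RR^q)^V$ consists of \emph{blocks} $z_v\in\RR^q$. For $a\in\RR^V$ we write
$az$ for $(a_vz_v)_{v\in V}$ and $a_S$ for $\prod_{v\in S}a_v$. With
$\mathbf e_1,\ldots,\mathbf e_q$ the standard basis of $\RR^q$, let
\[
\cX=\{0,\mathbf e_1,\ldots,\mathbf e_q\}^V
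\]
(the set of partial colorings). The system is encoded by the polynomial map
$F=(F_1,\ldots,F_m)$ given by
\[
F(z)=\sum_e\sum_{\sigma\in[q]^e}\phi_e(\sigma)\prod_{v\in e}z_v(\sigma_v),
\]
which is affine in each block. We use $\partial_{v\alpha}$ for differentiation with respect
to $z_v(\alpha)$.

Given $s$, the codegrees of the rescaled sample and their sums of squares are
\[
D(S)=\sum_{e\supseteq S}w_e\xi^s_e,\qquad \Sigma_k=\Sigma_k(s)=\sum_{|S|=k}D(S)^2.
\]
The hypothesis \eqref{bounded} will be used only through the following estimate: for
$\tau\leq s\leq1$ and $k\in[r]$,
\begin{equation}\label{Sigma}
\E\Sigma_k=\sum_{e,e'}w_ew_{e'}\binom{|e\cap e'|}{k}s^{-|e\cap e'|}
\leq2^r\sum_{|I|\geq k}\deg(I)^2s^{-|I|}
=O\Big(\frac{nd^2}{s}\Big(\frac\tau s\Big)^{k-1}\Big).
\end{equation}

\mn\textit{Gaussian width.}
We always use $\gamma$ for a standard Gaussian vector, of the appropriate dimension and
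independent of $t$. The \emph{Gaussian width} of a compact set $Y$ is
$\gw(Y)=\E_\gamma\max_{y\in Y}\ip\gamma y$. It is invariant under translation, so by the
symmetry of $\gamma$,
\begin{equation}\label{abs}
\E_\gamma\max_{y\in Y}|\ip\gamma y|\leq2\gw(Y)+|y_0|\qquad\forall y_0\in Y.
\end{equation}
We need two known inequalities. That of Sudakov and Fernique (see e.g.~\cite{Vershynin})
says that a $1$-Lipschitz map between Euclidean spaces does not increase Gaussian width.
That of Vitale~\cite{Vitale} says that
\begin{equation}\label{Wills}
\E\exp\Big[\max_{y\in Y}\big(\ip\gamma y-|y|^2/2\big)\Big]\leq\exp[\gw(Y)].
\end{equation}
The latter gives a union bound that asks only for control on average.

\begin{prop}\label{Union}
Let $Y_1,\ldots,Y_L$ be fixed finite subsets of $\RR^V$, and let $\pi\in[L]$ and
$y\in Y_\pi$ be functions of $\gamma$. Then for any $\lambda>0$,
\[
\E\ip\gamma y\leq\E\gw(Y_\pi)+\frac\lambda2\,\E|y|^2+\frac{\log L}{\lambda}.
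\]
\end{prop}

\begin{proof}
Applying \eqref{Wills} to each of the sets $\lambda Y_k$ and summing over $k$ gives
\[
\E\exp\big[\lambda\ip\gamma y-\lambda^2|y|^2/2-\lambda\gw(Y_\pi)\big]\leq L,
\]
and we finish with Jensen's inequality.
\end{proof}

\mn\textit{Gradients.}
Given $i\in[m]$, $\alpha\in[q]$ and $s$, put $b=\xi^s$ and define the (random) map
$f:(\RR^q)^V\rightarrow\RR^V$ by
\begin{equation}\label{fdef}
f_v(z)=b_v\,(\partial_{v\alpha}F_i)(bz).
\end{equation}
So for $x\in\cX$, $f_v(x)$ is what $v$ would contribute to the $i$th count in the sample if
it were given color $\alpha$ and the other vertices were colored by $x$. The bound we need
is as follows.

\begin{theorem}\label{Width}
If $\tau\leq s\leq1$, then $\E\gw(f(\cX))=O(nd\sqrt{\tau/s})$.
\end{theorem}

It may help to see first why this is easy for graphs. Let $A$ be any matrix with rows
indexed by $V$ and columns $A_{u\beta}$ ($u\in V$, $\beta\in[q]$), where $A_{u\beta}=0$ for
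$u\notin V_s$. Then
\begin{equation}\label{affine}
\gw(A\cX)\leq\sum_{u,\beta}\E_\gamma|\ip\gamma{A_{u\beta}}|\leq\sqrt{q|V_s|}\,\|A\|_F.
\end{equation}
When $r=2$ the map $f$ is affine, and its linear part has $\|A\|_F^2\leq2q\Sigma_2$; so
\eqref{affine}, \eqref{Sigma} and the Cauchy--Schwarz inequality give Theorem~\ref{Width}.

For larger $r$ a natural plan, in the spirit of the exhaustive sampling of~\cite{AKK} and
the fingerprints of~\cite{BMS,ST}, is to approximate $f(x)$ using only the restriction of
$x$ to a sparser sample, and to chain over the dyadic densities between $\tau$ and $s$. The
resulting estimate for \emph{each} density is of order $nd\sqrt{\tau/s}$, so this loses a
factor $\log(s/\tau)$. We will instead approximate $f$ by its \emph{tangent} at the
subsampled point. The error then becomes of second order, while the approximants, though
now very numerous, fall into a small number of affine families, to which \eqref{affine}
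applies. This makes the contributions of the various densities decay geometrically.

\section{Proof of Theorem~\ref{MT}}\label{Transfer}

In this section we take Theorem~\ref{Width} for granted. Set
$\tau^*=\tau+n^{-1}\log(2m)$. For $a\in[0,\infty)^V$ let
\[
P(a)=\Big\{z\geq0:\sum_\alpha z_v(\alpha)=a_v\ \ \forall v\Big\},\qquad
\cF(a)=F(P(a)).
\]
Thus $\cF(\xi^s)$ is a fractional version of $\cR_s(V_s)$.

We first note that the two are close. Clearly $\cR_s(V_s)\sub\cF(\xi^s)$. Given
$z\in P(\xi^s)$, color the vertices $v\in V_s$ independently, according to the
distributions $sz_v$. This produces a random point of $\cR_s(V_s)$ with mean $F(z)$, and
recoloring $v$ changes each of its coordinates by at most $2D(\{v\})$. By the bounded
differences inequality each coordinate is subgaussian with variance proxy $\Sigma_1$, so
the expected distance from the point to $F(z)$ is at most $\sqrt{2\Sigma_1\log(2m)}$. As
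this bound does not depend on $z$, \eqref{Sigma} gives
\begin{equation}\label{round}
\E\dist(\cR_s(V_s),\cF(\xi^s))=O(nd\sqrt{\tau^*/s})\qquad(\tau\leq s\leq1).
\end{equation}
The bound on $\E Z$ will therefore follow from
\begin{equation}\label{step}
\E\dist(\cF(\xi^{s'}),\cF(\xi^s))=O(nd\sqrt{\tau^*/s})
\qquad(\tau\leq s'\leq s\leq\min\{2s',1\}):
\end{equation}
we apply \eqref{round} with $s=p$ and $s=1$, and sum \eqref{step} along the sequence
$p,2p,4p,\ldots,1$ (in which the last ratio may be less than $2$).

For $b\in[0,\infty)^V$ let
\[
\Gamma(b)=\conv\{\pm\nabla F_i(2bx):i\in[m],\ x\in\cX\}\sub(\RR^q)^V.
\]
Since $\nabla F_i$ is affine in each block, $\Gamma(b)$ contains $\pm\nabla F_i(z)$ for
every $z\geq0$ with $\sum_\alpha z_v(\alpha)\leq2b_v$ for all $v$. For $g\in(\RR^q)^V$
write $\bar g_v=\max_\alpha g_v(\alpha)$.

\begin{claim}\label{Fixed}
If $0\leq a\leq2b$, then
\[
\dist(\cF(a),\cF(b))\leq\max_{g\in\Gamma(b)}\Big|\sum_v(a_v-b_v)\bar g_v\Big|.
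\]
\end{claim}

\begin{proof}
Fix $x\in P(a)$ and let $\Lambda$ be the unit ball of $\ell_1^m$. For
$(y,\lambda)\in P(b)\times\Lambda$ put
\[
g(y,\lambda)=\int_0^1\sum_i\lambda_i\nabla F_i(y+u(x-y))\,du.
\]
This belongs to $\Gamma(b)$, depends continuously on $(y,\lambda)$, and satisfies
\begin{equation}\label{meanvalue}
\ip\lambda{F(x)-F(y)}=\ip{g(y,\lambda)}{x-y}.
\end{equation}
Assign to $(y,\lambda)$ the set of pairs $(y',\lambda')$ such that $y'$ maximizes
$\ip{g(y,\lambda)}{\cdot}$ on $P(b)$ and $\lambda'$ maximizes $\ip\cdot{F(x)-F(y)}$ on
$\Lambda$. These sets are nonempty and convex, and the correspondence has closed graph, so
Kakutani's theorem~\cite{Kakutani} provides a fixed point $(y,\lambda)$.

At this point, with $g=g(y,\lambda)$, the left side of \eqref{meanvalue} is
$\|F(x)-F(y)\|_\infty$, and $\ip gy=\sum_vb_v\bar g_v$. Since also
$\ip gx\leq\sum_va_v\bar g_v$, we have
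\[
\|F(x)-F(y)\|_\infty\leq\sum_v(a_v-b_v)\bar g_v.
\]
So each point of $\cF(a)$ is within the stated distance of $\cF(b)$. For the other
direction, repeat the argument with $x\in P(b)$ and $y\in P(a)$; the vectors
$g(y,\lambda)$ still belong to $\Gamma(b)$.
\end{proof}

\begin{proof}[Proof of \eqref{step}]
Let $a=\xi^{s'}$ and $b=\xi^s$, and condition on $V_s$. This determines
$\Gamma=\Gamma(b)$. We have $a_v-b_v=\zeta_vb_v$, where the variables
\[
\zeta_v=(s/s')\mathbf 1_{\{t_v\leq s'\}}-1\qquad(v\in V_s)
\]
are independent, centered and $[-1,1]$-valued (and $\zeta_v=0$ for $v\notin V_s$). By
Claim~\ref{Fixed}, the distance in \eqref{step} is at most $\max_{y\in Y}|\ip\zeta y|$,
where
\[
Y=\{(b_v\bar g_v)_{v\in V}:g\in\Gamma\}.
\]
A centered $[-1,1]$-valued variable is a conditional expectation of a uniform random sign,
and such a sign is a conditional expectation of $\sqrt{\pi/2}$ times a standard Gaussian.
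So Jensen's inequality and \eqref{abs} (with $y_0=0$) give
\[
\E_\zeta\max_{y\in Y}|\ip\zeta y|\leq\sqrt{2\pi}\,\gw(Y)\leq\sqrt{2\pi}\,\gw(b\Gamma),
\]
the second inequality holding because $g\mapsto\bar g$ is $1$-Lipschitz and maps $b\Gamma$
onto $Y$.

Passing to a convex hull does not change Gaussian width. Thus, writing $\mathcal N$ for
the set of nonlinear coordinates, we have
\begin{equation}\label{split}
\gw(b\Gamma)\leq\sum_{i\in\mathcal N}\sum_{\alpha\in[q]}
\E_\gamma\max_{x\in\cX}\Big|\sum_v\gamma_vb_v(\partial_{v\alpha}F_i)(2bx)\Big|
+\sqrt{2q\Sigma_1\log(2m)}.
\end{equation}
(The last term accounts for the linear coordinates: for each of these $b\nabla F_i$ is a
single vector, of squared length at most $q\Sigma_1$.)

The system $(2^{|e|}\phi_e)$ is $(2^rd,\tau)$-bounded and is encoded by $F(2z)$, so its map
\eqref{fdef} is $z\mapsto(2b_v(\partial_{v\alpha}F_i)(2bz))_{v\in V}$. We apply
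Theorem~\ref{Width} to this system, and use \eqref{abs} with $y_0$ the vector corresponding
to $x=0$, whose length is at most $\sqrt{\Sigma_1}$. This shows that each of the at most
$\ell q$ summands in \eqref{split} has expectation (over $V_s$)
\[
O\big(nd\sqrt{\tau/s}+\sqrt{\E\Sigma_1}\big).
\]
Since $\E\Sigma_1=O(nd^2/s)$, we have \eqref{step}.
\end{proof}

It remains to bound the variance. Let $Z_v=p^{-1}\sum_{e\ni v}w_e\xi^p_{e\sm\{v\}}$, which
does not depend on $t_v$. Adding $v$ to $V_p\sm\{v\}$ moves the point of the range given by
any $\sigma$ by at most $Z_v$, and so changes $Z$ by at most $Z_v$. The Efron--Stein
inequality and \eqref{Sigma} then give
\[
\Var Z\leq\sum_vp\,\E Z_v^2=\E\Sigma_1(p)=O(nd^2/p),
\]
and Theorem~\ref{MT} is proved.\qed

\section{Proof of Theorem~\ref{Width}}\label{Chain}

Recall that $b=\xi^s$ and that $f$ is given by \eqref{fdef}. Write $f'(z)$ for the Jacobian
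of $f$ at $z$. Its entry in row $v$ and column $(u,\beta)$ is
$b_vb_u(\partial_{v\alpha}\partial_{u\beta}F_i)(bz)$, which is zero if $u=v$ or
$u\notin V_s$.

Let $x$ be the first member of $\cX$ (in some fixed order) that is supported on $V_s$ and
maximizes $\ip\gamma{f(x)}$. Since $f$ ignores the blocks outside $V_s$, the quantity to be
bounded is $\E\ip\gamma{f(x)}$. It will be important that
\begin{equation}\label{indep}
\mbox{$x$ is determined by $\gamma$ and $V_s$.}
\end{equation}

Set $s_j=2^{-j}s$ and $\delta_j=\tau/s_j$, and let $J\geq0$ be the largest integer with
$\delta_J\leq1$. For $0\leq j\leq J$ define
\[
x^j=2^j\mathbf 1_{V_{s_j}}x,\qquad M_j=f'(x^j),\qquad T_j=f(x^j)+M_j(x-x^j),
\]
and let $M_{J+1}=0$ and $T_{J+1}=0$. Then $x^0=x$, so
\[
f(x)=T_0=\sum_{j=0}^J(T_j-T_{j+1}).
\]
As $\sum_{j\leq J}\sqrt{\delta_j}=O(1)$, Theorem~\ref{Width} follows from the second of the
next two claims.

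\begin{claim}\label{Moments}
For $0\leq j\leq J+1$,
\[
\E|T_j-T_0|^2=O\Big(\frac{nd^2}{s}\,\delta_j^2\Big)\qquad\mbox{and}\qquad
\E\|M_j-M_0\|_F^2=O\Big(\frac{nd^2\tau}{s^2}\,\delta_j\Big).
\]
\end{claim}

\begin{claim}\label{Link}
For $0\leq j\leq J$,
\[
\E\ip\gamma{T_j-T_{j+1}}=O\big(nd\sqrt{\tau/s}\,\sqrt{\delta_j}\big).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{Moments}]
For $\theta\in\RR^V$, the definitions of $F$ and $f$ give
\[
f_v((1+\theta)x)=\sum_{e\ni v}\kappa_{v,e}\,b_e\prod_{u\in e\sm\{v\}}(1+\theta_u),
\]
where $\kappa_{v,e}$ (which depends on $x$) is either zero or a value of the $i$th
coordinate of $\phi_e$, so that $|\kappa_{v,e}|\leq w_e$. Expanding the products, we find
that
\begin{equation}\label{expand1}
f_v((1+\theta)x)=\sum_{S\sub V\sm\{v\}}c_{v,S}\,\theta_S,\qquad
|c_{v,S}|\leq D(S\cup\{v\}).
\end{equation}
In the same way, for $u\neq v$,
\begin{equation}\label{expand2}
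f'((1+\theta)x)_{v,u\beta}=\sum_{S\sub V\sm\{u,v\}}c_{v,u\beta,S}\,\theta_S,\qquad
|c_{v,u\beta,S}|\leq D(S\cup\{u,v\}).
\end{equation}
Taking $\theta=0$ shows that $|T_0|^2\leq\Sigma_1$ and $\|M_0\|_F^2\leq2q\Sigma_2$. Since
$\delta_{J+1}>1$, this and \eqref{Sigma} give the claim for $j=J+1$.

Now let $j\leq J$, and take $\theta_u=2^j\mathbf 1_{\{t_u\leq s_j\}}-1$ for $u\in V_s$ and
$\theta_u=0$ otherwise. Then $x^j=(1+\theta)x$ and $x-x^j=-\theta x$. By the chain rule,
$T_j$ is obtained by applying the operator $1-\sum_u\theta_u\,\partial/\partial\theta_u$ to
\eqref{expand1}. This operator multiplies $\theta_S$ by $1-|S|$, so the terms of degree one
disappear:
\[
(T_j-T_0)_v=\sum_{|S|\geq2}(1-|S|)\,c_{v,S}\,\theta_S.
\]
Condition on $\gamma$ and $V_s$, and write $\E'$ for the conditional expectation. By
\eqref{indep} the coefficients in \eqref{expand1} and \eqref{expand2} are now fixed, while
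the $\theta_u$ are independent and centered, with variance at most $2^j$. The monomials
$\theta_S$ are therefore orthogonal, and
\[
\E'|T_j-T_0|^2\leq r^3\sum_{k=3}^r2^{j(k-1)}\Sigma_k,\qquad
\E'\|M_j-M_0\|_F^2\leq qr^2\sum_{k=3}^r2^{j(k-2)}\Sigma_k.
\]
(For the second bound note that $M_j-M_0$ consists of the terms of \eqref{expand2} with
$S\neq\emptyset$.) By \eqref{Sigma}, and since $2^j\tau/s=\delta_j$, the expectations of
the right sides are
\[
O\Big(\frac{nd^2}{s}\sum_{k=3}^r\delta_j^{k-1}\Big)\qquad\mbox{and}\qquad
O\Big(\frac{nd^2\tau}{s^2}\sum_{k=3}^r\delta_j^{k-2}\Big),
\]
and the claim follows because $\delta_j\leq1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{Link}]
Let $y=T_j-T_{j+1}$, and let $\pi$ be the restriction of $x$ to $V_{s_j}$. This time we
condition on $t$, which fixes $f$ and all the samples, and leaves $\gamma$ standard
Gaussian.

There are at most $L:=(q+1)^{|V_{s_j}|}$ possibilities for $\pi$. Each of these determines
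$x^j$, and also $x^{j+1}$ if $j<J$. So
\[
y=y_\pi+A_\pi x,
\]
where the vector $y_\pi$ and the matrix $A_\pi=M_j-M_{j+1}$ depend only on $\pi$ (and $t$).
In particular $y$ belongs to $Y_\pi:=y_\pi+A_\pi\cX$, and \eqref{affine} gives
$\gw(Y_\pi)\leq\sqrt{q|V_s|}\,\|A_\pi\|_F$. Applying Proposition~\ref{Union}, with a
nonrandom $\lambda$, and then averaging over $t$, we obtain
\begin{equation}\label{three}
\E\ip\gamma y\leq\sqrt{qsn}\,\big(\E\|M_j-M_{j+1}\|_F^2\big)^{1/2}
+\frac\lambda2\,\E|y|^2+\frac{s_jn\log(q+1)}{\lambda}.
\end{equation}
By Claim~\ref{Moments} (for $j$ and $j+1$), the first term on the right is
\[
O\Big(\sqrt{sn\cdot nd^2\tau\delta_j/s^2}\Big)=O\big(nd\sqrt{\tau/s}\,\sqrt{\delta_j}\big),
\]
and $\E|y|^2=O(nd^2\delta_j^2/s)$. With $\lambda=\sqrt{ss_j}/(d\delta_j)$, each of the last
two terms in \eqref{three} is then $O(nd\delta_j\sqrt{s_j/s})$. Since $\delta_js_j=\tau$,
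this too is $O(nd\sqrt{\tau/s}\,\sqrt{\delta_j})$.
\end{proof}

\end{document}
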